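# A short proof of well-posedness for stochastic porous media equations on general measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Wu and Xie proved that $dX=L\Psi(X)\,dt+B(t,X)\,dW$ is well posed when $L$ is a symmetric sub-Markovian generator and $\Psi$ is nondecreasing and Lipschitz. We prove their theorem without the variational theory of stochastic PDEs. Applying $(1-\varepsilon L)^{-1}$ to the right-hand side gives a Lipschitz equation in $L^2(\mu)$. Its energy inequality shows that its solution satisfies the original equation up to a small defect. One stability estimate then gives convergence and uniqueness, for both classes of initial data at once.

## 1. The theorem

Let $(E,\mathscr B,\mu)$ be a $\sigma$-finite measure space such that $V=L^2(\mu)$ is separable. This includes the standard measurable spaces of [RWX]. Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $V$. Let $L$ be the self-adjoint generator of a strongly continuous sub-Markovian contraction semigroup $(P_t)$ on $V$.

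Let $F=\operatorname{Dom}((1-L)^{1/2})$, with norm $|(1-L)^{1/2}u|$. Let $H=F^*$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. These are the spaces $F_{1,2}$ and $F_{1,2}^*$ of [RWX]. The inclusions $F\subset V\subset H$ are dense, $1-L$ extends to an isometry of $F$ onto $H$, and
$$\langle u,v\rangle=((1-L)^{-1}u,v),\qquad \|u\|\le |u|\qquad(u,v\in V).$$

Fix $T>0$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, relative to a normal filtration. In [RWX], $U=V$. We also write $|\cdot|$ and $\|\cdot\|$ for the Hilbert–Schmidt norms of $L_2(U,V)$ and $L_2(U,H)$. The hypotheses are as follows.

**(H1)** $\Psi:\mathbb R\to\mathbb R$ is nondecreasing and $k$-Lipschitz for some $k>0$, and $\Psi(0)=0$.

**(H2)** $B:[0,T]\times V\times\Omega\to L_2(U,H)$ is progressively measurable. Suppressing $(t,\omega)$, we have for all $u,v\in V$:

- (i) $\|B(u)-B(v)\|^2\le C_1\|u-v\|^2$;
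- (ii) $\|B(u)\|^2\le C_2\|u\|^2$;
- (iii) $|B(u)|^2\le C_3(|u|^2+\theta)$.

Here $\theta\ge0$ is a constant; [RWX] has $\theta=1$.

Let $\mathcal S$ be the Banach space of continuous adapted $H$-valued processes with $\|X\|_{\mathcal S}^2=\mathbb E\sup_{t\le T}\|X(t)\|^2<\infty$. Let $\mathcal V$ and $\mathcal G$ be the Hilbert spaces of progressively measurable processes that are square integrable on $[0,T]\times\Omega$, with values in $V$ and $L_2(U,H)$ respectively.

A *strong solution* starting from $x\in H$ is a process $X\in\mathcal S\cap\mathcal V$ such that, almost surely, $\int_0^\cdot\Psi(X)\,ds\in C([0,T];F)$ and
$$X(t)=x+L\int_0^t\Psi(X)\,ds+\int_0^tB(X)\,dW,\qquad t\in[0,T].\tag{1}$$
This is Definition 3.1 of [RWX]. Progressive measurability in $V$ is no extra restriction, since the continuous adapted $V$-valued processes $(1-L/n)^{-1}X$ converge to $X$ in $V$ wherever $X\in V$.

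**Theorem** ([RWX, Theorem 3.1]). *Assume* (H1) *and* (H2).

**(a)** *For each $x\in V$ there is a unique strong solution. It satisfies*
$$\mathbb E\sup_{t\le T}|X(t)|^2\le M(x):=\big(2|x|^2+38C_3\theta T\big)e^{38C_3T},\tag{2}$$
*and there is $C\in[0,\infty)$ such that*
$$\mathbb E\sup_{t\le T}|X(t)|^2\le 2|x|^2e^{CT}.\tag{3}$$

**(b)** *If moreover $r\Psi(r)\ge cr^2$ for some $c>0$ and all $r\in\mathbb R$, then there is a unique strong solution for each $x\in H$.*

The bound stated in [RWX] is (3). Its constant is independent of $x$ when $\theta=0$. When $\theta=1$ it must be allowed to depend on $x$; see Remark 1.

## 2. Earlier proofs and what is new

Ren, Röckner and Wang [RRW] treated general measure spaces under transience and coercivity assumptions. Barbu, Röckner and Russo [BRR] treated Lipschitz $\Psi$ for $L=\Delta$ on $\mathbb R^d$. The theorem above is due to Röckner, Wu and Xie.

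Their proof solves the equation with drift $(L-\nu)(\Psi(X)+\lambda X)$ by the Krylov–Rozovskii theorem [KR, LR]. It obtains an $L^2$ bound through a third parameter and a kernel representation from [RW]. It then lets $\lambda\to0$ and $\nu\to0$ in turn.

The same scheme is used for Lévy noise in [WZ] and for distribution-dependent equations in [GHL], and [GRW] relies on its estimates. Marinelli, Scarpa and Stefanelli [MSS] gave a simpler proof of the abstract variational theorem. That theorem requires coercivity, which can fail in (a). I know of no earlier proof of the full theorem that avoids the variational theory.

**What is new is the proof.** It compares with the known one as follows.

| | [RWX] | This paper |
|---|---|---|
| Existence theorem used | Krylov–Rozovskii | Picard iteration |
| Itô formula used | variational, in two Gelfand triples | ordinary Hilbert space formula |
| Approximating equations | two nested families | one family for both (a) and (b) |
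| Cauchy and uniqueness estimates | four | one (Lemma 2) |
| Markov property | cited kernel representation | direct computation (Lemma 3) |

No result from the papers above is used. The key observation is that the drift of the regularized equation is exactly $-1/\varepsilon$ times its defect. The dissipation term, which [RWX] discards, therefore forces the defect to vanish.

The ingredients have classical origins. The operator $L(1-\varepsilon L)^{-1}$ is Yosida's approximation, and the regularized equation is pseudo-parabolic in the sense of [ST]. For $B=0$ it is a continuous-time version of the Chernoff-type schemes of [BBR, MNV], for which [MNV] proves energy error estimates. Working in $H^{-1}$ goes back to Brézis. Resolvent smoothing is a standard way to justify Itô's formula, used for instance in [BDR]. Lemma 3 is a form of the Beurling–Deny contraction property; compare [FOT, §1.4].

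## 3. Standard tools

We use Doob's inequality, the basic properties of the stochastic integral, and the following facts in a separable Hilbert space $K$ (see [DZ] and [LR, Appendix D]).

- **Picard iteration.** Consider a stochastic differential equation in $K$ whose coefficients are progressively measurable, uniformly Lipschitz, and square integrable in $(t,\omega)$ at $0$. From each initial point it has a continuous adapted solution $Z$ with $\mathbb E\sup_t|Z(t)|_K^2<\infty$.
- **Itô's formula.** If $dZ=b\,dt+G\,dW$ with $K$-valued drift $b$, then $d|Z|_K^2=\big(2(b,Z)_K+|G|_K^2\big)dt+2(Z,G\,dW)_K$. Here $|G|_K$ is the Hilbert–Schmidt norm.
- **Davis's inequality.** A continuous real local martingale $m$ with $m_0=0$ satisfies $\mathbb E\sup_{s\le t}|m_s|\le3\,\mathbb E\big([m]_t^{1/2}\big)$.

For $0<\varepsilon\le1$ put $J_\varepsilon=(1-\varepsilon L)^{-1}$. On both $V$ and $H$, this operator is self-adjoint, satisfies $0\le J_\varepsilon\le1$, and tends strongly to $1$ as $\varepsilon\to0$. It commutes with $L$, and $LJ_\varepsilon=-(1-J_\varepsilon)/\varepsilon$. The spectral theorem gives
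$$\varepsilon|J_\varepsilon u|^2\le\|u\|^2\quad(u\in H),\qquad \|(1-J_\varepsilon)u\|^2\le\varepsilon|u|^2\quad(u\in V),\tag{4}$$
because, for $\lambda\ge0$,
$$\frac{\varepsilon}{(1+\varepsilon\lambda)^2}\le\frac1{1+\lambda},\qquad \frac1{1+\lambda}\Big(\frac{\varepsilon\lambda}{1+\varepsilon\lambda}\Big)^2\le\varepsilon .$$
By the first bound in (4) and the density of $V$ in $H$,
$$\varepsilon|J_\varepsilon u|^2\to0\quad\text{as }\varepsilon\to0,\qquad u\in H.\tag{5}$$
Summing over a basis of $U$ extends (4) and (5) to Hilbert–Schmidt operators.

Hypothesis (H1) gives
$$|\Psi(u)-\Psi(v)|^2\le k\,(\Psi(u)-\Psi(v),u-v),\qquad u,v\in V.\tag{6}$$

Finally, we record the usual Gronwall argument.

**Lemma 1.** *Let $Z$ be a continuous adapted $K$-valued process with $Z(0)=z\in K$ and $\mathbb E\sup_t|Z(t)|_K^2<\infty$. Let $G,D,h$ be progressively measurable, with $D,h\ge0$ and $\mathbb E\int_0^Th\,ds<\infty$. Put $\rho=a|Z|_K^2+h$, where $a\ge0$. Suppose that $|G|_K^2\le\rho$ and*
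$$|Z(t)|_K^2+\int_0^tD\,ds\le|z|_K^2+\int_0^t\rho\,ds+2\int_0^t(Z,G\,dW)_K,\qquad t\le T.$$
*Then $\mathbb E\sup_{t\le T}|Z(t)|_K^2$ and $\mathbb E\int_0^TD\,ds$ are both at most*
$$\Big(2|z|_K^2+38\,\mathbb E\int_0^Th\,ds\Big)e^{38aT}.$$

*Proof.* Put $\phi(t)=\mathbb E\sup_{s\le t}|Z(s)|_K^2$ and $R(t)=2|z|_K^2+38\,\mathbb E\int_0^t\rho\,ds$. By Davis's inequality, the expected supremum on $[0,t]$ of the absolute value of the stochastic term is at most
$$6\,\mathbb E\Big[\sup_{s\le t}|Z(s)|_K\Big(\int_0^t\rho\,ds\Big)^{1/2}\Big]\le\tfrac12\phi(t)+18\,\mathbb E\int_0^t\rho\,ds.$$
Hence $\phi\le R$. The stochastic term is also a true martingale, so $\mathbb E\int_0^TD\,ds\le R(T)$. Now apply Gronwall's lemma to
$$R(t)\le2|z|_K^2+38\,\mathbb E\int_0^Th\,ds+38a\int_0^tR\,ds.\qquad\square$$

## 4. Proof of the theorem

### 4.1. Stability

Call $X\in\mathcal S\cap\mathcal V$ a *solution with defect* $(f,g)\in\mathcal V\times\mathcal G$ if $X(0)$ is deterministic and
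$$X(t)=X(0)+L\int_0^t(\Psi(X)-f)\,ds+\int_0^t(B(X)-g)\,dW,\tag{7}$$
where the $ds$-integral has paths in $C([0,T];F)$. Strong solutions are those with defect $(0,0)$.

**Lemma 2.** *If $X$ and $X'$ are solutions with defects $(f,g)$ and $(f',g')$, then $Z=X-X'$ satisfies*
$$\|Z\|_{\mathcal S}^2+\big(\Psi(X)-\Psi(X'),Z\big)_{\mathcal V}\le N\Big(\|Z(0)\|^2+\|f-f'\|_{\mathcal V}\|Z\|_{\mathcal V}+\|g-g'\|_{\mathcal G}^2\Big),$$
*where $N$ depends only on $k$, $C_1$ and an upper bound for $T$.*

*Proof.* Put
$$w=\Psi(X)-\Psi(X'),\qquad Y=w-(f-f'),\qquad G=B(X)-B(X')-(g-g').$$
We first show that
$$\|Z(t)\|^2=\|Z(0)\|^2+\int_0^t\Big(2((J_1-1)Y,Z)+\|G\|^2\Big)ds+2\int_0^t\langle Z,G\,dW\rangle.\tag{8}$$
Since $LJ_\eta$ is bounded, (7) gives $d(J_\eta Z)=LJ_\eta Y\,dt+J_\eta G\,dW$. Moreover,
$$\langle LJ_\eta Y,J_\eta Z\rangle=(J_1LJ_\eta Y,J_\eta Z)=((J_1-1)J_\eta Y,J_\eta Z).$$
Thus Itô's formula in $H$ gives (8) with $J_\eta Z,J_\eta Y,J_\eta G$ in place of $Z,Y,G$.

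Let $\eta\to0$. The $ds$-integrands converge and are dominated by $2|Y||Z|+\|G\|^2$. The stochastic integrals converge uniformly in probability, because the quadratic variation of the error is at most $\int_0^T\|(1-J_\eta^2)Z\|^2\|G\|^2ds$, which tends to $0$ almost surely. This proves (8).

Put $D=(w,Z)$. By (6), $D\ge|w|^2/k$, so $2\langle w,Z\rangle\le2|w|\,\|Z\|\le D+k\|Z\|^2$. Therefore
$$\begin{aligned}2((J_1-1)Y,Z)&=-2D+2\langle w,Z\rangle+2((1-J_1)(f-f'),Z)\\&\le-D+k\|Z\|^2+2|f-f'|\,|Z|.\end{aligned}$$
Also $\|G\|^2\le2C_1\|Z\|^2+2\|g-g'\|^2$. Apply Lemma 1 in $H$ with $a=k+2C_1$ and $h=2|f-f'||Z|+2\|g-g'\|^2$, and use Cauchy–Schwarz. $\square$

### 4.2. Solutions with small defect

The next lemma is our only use of the Markov property. Fix $\varepsilon$ and consider the bounded symmetric form $q(u,v)=((1-J_\varepsilon)u,v)$ on $V$.

**Lemma 3.** *For every $u\in V$,*
$$|(1-J_\varepsilon)\Psi(u)|^2\le q(\Psi(u),\Psi(u))\le k\,q(\Psi(u),u).$$

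*Proof.* The first inequality follows from $0\le1-J_\varepsilon\le1$. The second says that $q(\Psi(u),\Phi(u))\ge0$, where $\Phi(r)=kr-\Psi(r)$. By continuity we may assume that $u$ is simple.

Both $\Psi$ and $\Phi$ are nondecreasing and vanish at $0$. Hence $\Psi(u)$ and $\Phi(u)$ are finite combinations, with nonnegative coefficients, of the functions
$$\mathbf 1_{\{u\ge r\}}\quad\text{and}\quad-\mathbf 1_{\{u\le-r\}},\qquad r>0.$$
It suffices to check that $q\ge0$ on any two of these. Since $J_\varepsilon=\int_0^\infty e^{-s}P_{\varepsilon s}\,ds$, we have $0\le J_\varepsilon\mathbf 1_A\le1$ whenever $\mu(A)<\infty$. If the two signs agree, the sets are nested, say $S\subset A$, and the value of $q$ is $\int_S(1-J_\varepsilon\mathbf 1_A)\,d\mu\ge0$. If the signs differ, the sets $S,A$ are disjoint, and the value is $\int_SJ_\varepsilon\mathbf 1_A\,d\mu\ge0$. $\square$

Let $x\in H$. Apply $J_\varepsilon$ to the right-hand side of (1):
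$$X_\varepsilon(t)=J_\varepsilon x+\int_0^tLJ_\varepsilon\Psi(X_\varepsilon)\,ds+\int_0^tJ_\varepsilon B(X_\varepsilon)\,dW.\tag{9}$$
The drift is Lipschitz on $V$ because $LJ_\varepsilon$ is bounded. So is the noise coefficient, since (4) and (H2)(i) give
$$|J_\varepsilon B(u)-J_\varepsilon B(v)|^2\le\varepsilon^{-1}C_1|u-v|^2.$$
Picard iteration therefore solves (9) in $V$. By construction, $X_\varepsilon$ satisfies (7) with defect
$$f_\varepsilon=(1-J_\varepsilon)\Psi(X_\varepsilon),\qquad g_\varepsilon=(1-J_\varepsilon)B(X_\varepsilon).$$

**Lemma 4.** *With $M_\varepsilon=M(J_\varepsilon x)$ as defined in* (2),
$$\mathbb E\sup_{t\le T}|X_\varepsilon(t)|^2\le M_\varepsilon,\qquad \|f_\varepsilon\|_{\mathcal V}^2\le\tfrac k2\,\varepsilon M_\varepsilon,\qquad \|g_\varepsilon\|_{\mathcal G}^2\le C_3T\varepsilon(M_\varepsilon+\theta).$$
*In particular, for every $x\in H$ the defects are bounded and tend to $0$ as $\varepsilon\to0$.*

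*Proof.* The drift in (9) equals $-f_\varepsilon/\varepsilon$. Put $D_\varepsilon=2(f_\varepsilon,X_\varepsilon)/\varepsilon$. Itô's formula in $V$ reads
$$d|X_\varepsilon|^2+D_\varepsilon\,dt=|J_\varepsilon B(X_\varepsilon)|^2dt+2(X_\varepsilon,J_\varepsilon B(X_\varepsilon)\,dW),$$
and Lemma 3 gives
$$D_\varepsilon\ge\frac{2}{k\varepsilon}|f_\varepsilon|^2.$$
By (H2)(iii), Lemma 1 applies in $V$ with $a=C_3$ and $h=C_3\theta$. This gives the first two bounds. The third follows from (H2)(iii) and the inequality $\|g_\varepsilon\|^2\le\varepsilon|B(X_\varepsilon)|^2$ from (4). Finally, $\varepsilon M_\varepsilon$ is bounded by (4) and tends to $0$ by (5). $\square$

### 4.3. Conclusion

Uniqueness in both (a) and (b) is Lemma 2 with zero defects. It remains to let $\varepsilon\to0$.

**Step 1: $(X_\varepsilon)$ is bounded in $\mathcal V$.** In case (a) this follows from $M_\varepsilon\le M(x)$. In case (b), compare $X_\varepsilon$ with the zero process, which is a solution by (H2)(ii). Lemma 2 gives
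$$c\|X_\varepsilon\|_{\mathcal V}^2\le(\Psi(X_\varepsilon),X_\varepsilon)_{\mathcal V}\le N\big(\|x\|^2+\|f_\varepsilon\|_{\mathcal V}\|X_\varepsilon\|_{\mathcal V}+\|g_\varepsilon\|_{\mathcal G}^2\big).$$
The claim follows because the defects are bounded.

**Step 2: convergence.** Apply Lemma 2 to $X_\varepsilon$ and $X_\delta$. By Step 1, Lemma 4 and the convergence $J_\varepsilon x\to x$ in $H$, the right-hand side tends to $0$ as $\varepsilon,\delta\to0$. So $X_\varepsilon$ converges in $\mathcal S$ to some $X$. By (6), $\Psi(X_\varepsilon)$ converges in $\mathcal V$.

Both $\mathcal S$ and $\mathcal V$ embed continuously in $L^2([0,T]\times\Omega;H)$. Step 1 therefore shows that $X\in\mathcal V$ and that $X_\varepsilon\to X$ weakly in $\mathcal V$. Using (6) again,
$$\|\Psi(X_\varepsilon)-\Psi(X)\|_{\mathcal V}^2\le k\big(\Psi(X_\varepsilon)-\Psi(X),X_\varepsilon-X\big)_{\mathcal V}\to0,$$
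since the first factor converges strongly and the second tends weakly to $0$. Also $B(X_\varepsilon)\to B(X)$ in $\mathcal G$ by (H2)(i).

**Step 3: the equation.** Put $I_\varepsilon=\int_0^\cdot(\Psi(X_\varepsilon)-f_\varepsilon)\,ds$. By Step 2, (7) and Doob's inequality,
$$I_\varepsilon\to\int_0^\cdot\Psi(X)\,ds,\qquad LI_\varepsilon\to X-x-\int_0^\cdot B(X)\,dW\qquad\text{in }\mathcal S.$$
Since $1-L:F\to H$ is an isometry, $I_\varepsilon$ converges in $L^2(\Omega;C([0,T];F))$. Hence $\int_0^\cdot\Psi(X)\,ds$ has paths in $C([0,T];F)$, and (1) holds. This proves existence in both cases.

**Step 4: the bounds in (a).** For $u\in H$, the quantity $\sup\{u(v):v\in F,\ |v|\le1\}$ equals $|u|$ if $u\in V$ and $+\infty$ otherwise. It is lower semicontinuous on $H$. Choose $\varepsilon_n\to0$ such that $X_{\varepsilon_n}\to X$ in $C([0,T];H)$ almost surely. Then
$$\sup_{t\le T}|X(t)|^2\le\liminf_n\,\sup_{t\le T}|X_{\varepsilon_n}(t)|^2\quad\text{a.s.}$$
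Fatou's lemma and Lemma 4 give (2).

If $x\ne0$, then (2) and $1+s\le e^s$ give (3) with $C=38C_3+19C_3\theta/|x|^2$. If $x=0$, then $X=0$ by (H2)(ii) and uniqueness, so (3) holds as well. The theorem is proved. $\blacksquare$

## 5. Complements

These remarks are not needed for the theorem.

**Remark 1 (for $\theta=1$, the constant in (3) cannot be uniform in $x$).** Take $U=V=\ell^2(\{1,2,\dots\})$, $Le_n=-n^2e_n$ and $\Psi=0$. Define
$$B(u)\xi=\xi_1\,b(u_1),\qquad b(r)=\sum_{n\ge2}\min(|r|,2^{-n})\,e_n.$$
Then $b(0)=0$, $|b(r)|\le1$, and $\|b(u_1)-b(v_1)\|^2\le|u_1-v_1|^2\le2\|u-v\|^2$. So (H2) holds.

For $x=2^{-m}e_1$ the solution is $X(t)=x+W_1(t)\,b(2^{-m})$, where $W_1$ is the first coordinate of $W$. Hence
$$\mathbb E|X(T)|^2\ge\big(1+(m-1)T\big)|x|^2,$$
and no single $C$ works for all $m$. A bound uniform in $x$ is provided by the affine form (2), which is also the form stated in [WZ].

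**Remark 2 (rate and regularity).** Let $x\in V$. Lemmas 2 and 4, together with (4), give
$$\mathbb E\sup_{t\le T}\|X_\varepsilon(t)-X(t)\|^2=O(\sqrt\varepsilon).$$
Moreover, by Lemma 3,
$$|(-L)^{1/2}J_\varepsilon\Psi(X_\varepsilon)|^2\le\varepsilon^{-1}q(\Psi(X_\varepsilon),\Psi(X_\varepsilon))\le\tfrac k2D_\varepsilon,$$
and the proof of Lemma 4 gives $\mathbb E\int_0^TD_\varepsilon\,ds\le M(x)$. Since $J_\varepsilon\Psi(X_\varepsilon)\to\Psi(X)$ in $\mathcal V$, it follows that $\Psi(X)\in L^2([0,T]\times\Omega;F)$. Thus $L$ may be moved inside the integral in (1).

**Remark 3 (weaker noise hypotheses in (b)).** The variational argument for (b) does not need (H2)(iii); compare [WZ]. The present method also gives (b) assuming only (H2)(i) and $B(0)\in\mathcal G$. Lemma 2 remains valid, and the zero process has defect $(0,B(0))$. So Steps 1–3 apply whenever $(f_\varepsilon,g_\varepsilon)\to0$.

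First suppose that $B=G\in\mathcal G$ does not depend on $u$. Then $g_\varepsilon=(1-J_\varepsilon)G\to0$. Taking $a=0$ and $h=|J_\varepsilon G|^2$ in the proof of Lemma 4 gives
$$\|f_\varepsilon\|_{\mathcal V}^2\le k\varepsilon\Big(|J_\varepsilon x|^2+19\,\mathbb E\int_0^T|J_\varepsilon G|^2ds\Big).$$
This tends to $0$ by (4), (5) and dominated convergence, so a solution exists.

In general, extend $B$ to $H$ by continuity. For $Y\in\mathcal S$ let $\Gamma Y$ be the solution with the fixed noise coefficient $B(Y)$. Lemma 2 on $[0,t]$, applied with zero noise coefficient and defects $(0,-B(Y))$ and $(0,-B(Y'))$, gives
$$\mathbb E\sup_{s\le t}\|\Gamma Y(s)-\Gamma Y'(s)\|^2\le NC_1\int_0^t\mathbb E\|Y-Y'\|^2ds.$$
So a power of $\Gamma$ is a contraction on $\mathcal S$, and the fixed point of $\Gamma$ is the required solution.
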